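\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Sb}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\A}{{\bar A}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Attractors for cocompact Fuchsian groups]{Attractors of boundary maps for all cocompact Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider generalized Bowen--Series maps built from an arbitrary Dirichlet polygon of a cocompact Fuchsian group, with or without torsion. We prove that the attractor of the natural extension has finite rectangular structure exactly when each discontinuity point has the cycle property or is a hyperbolic fixed point. This is so for an open set of partitions of full measure, and then every point outside countably many horizontal lines reaches the attractor in finite time. For the $(8g-4)$-gons of Adler and Flatto the conclusion holds for every partition, as conjectured by Katok and Ugarcovici. We also show that exceptional partitions do occur for other polygons, and that exceptional points cannot be avoided.
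\end{abstract}

\maketitle

\section{Introduction}

Consider a finitely generated Fuchsian group $\G$ of the first kind, acting on the unit disk $\D$ and on the circle $\Sb=\partial\D$. Take a fundamental polygon $\F$ with $N$ sides, and a map $\tau$ from $\Sb$ onto the set of side pairings which is locally constant outside a set $J$ of $N$ jumps. These data define a \emph{boundary map} and its \emph{natural extension},
\[
f(y)=\tau(y)y,\qquad F(x,y)=(\tau(y)x,\tau(y)y).
\]
The second map acts on the space $\Sb\times\Sb\setminus\Delta$ of oriented geodesics, where $\Delta$ is the diagonal. Zagier suggested that several properties of such maps should be equivalent, among them the cycle property and the existence of an attractor made of finitely many rectangles. This led Katok and Ugarcovici \cite{KU} to the following statement.

\subsection*{Reduction Theory Conjecture}
Each $\G$ has a polygon $\F$ such that, for all $J$ in some open subset of $\Sb^N$,
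\begin{enumerate}
\item $F$ is bijective on a set $\Omega$ with finite rectangular structure;
\item the forward orbit of every point of $\Sb\times\Sb\setminus\Delta$ enters $\Omega$.
\end{enumerate}

\smallskip
The modular group, with one jump kept at the cusp, was treated in \cite{KUab}. Abrams, Katok and Ugarcovici \cite{AKUc} obtained (1), and (2) for almost every point, for all groups with cusps, again keeping some of the jumps at cusps.

For cocompact groups, the work on the conjecture concerns surface groups of genus $g\ge2$ and the polygons of Adler and Flatto \cite{AF}. These have $N=8g-4$ sides, paired by the rule
\begin{equation}\label{sigma}
\sigma(i)=4g-i\quad(i\text{ odd}),\qquad \sigma(i)=2-i\quad(i\text{ even}),
\end{equation}
and each jump ranges over an arc $[P_i,Q_i]$ defined below. The main theorem of \cite{KU} gives (1), and (2) for almost every point, when all jumps have the \emph{short cycle property}. Abrams \cite{Ab} proved (1) when each jump is an endpoint of its arc. The case of arbitrary jumps was conjectured in \cite{KU} and in \cite[Conjecture~2]{AKU}. These papers rely on the extension condition of Bowen and Series \cite{BS}, which for some triangle groups holds for no convex fundamental domain \cite{SY}. Our method needs neither short cycles nor the extension condition.

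\medskip
\noindent\textbf{Notations.}
Arcs of $\Sb$ are oriented counterclockwise, and indices are taken mod $N$. Unless stated otherwise, $\G$ is cocompact and $\F$ is a Dirichlet polygon for $\G$, with center normalized to be $0$. Its sides are the maximal geodesic segments in $\partial\F$, and side $i$ runs counterclockwise from the vertex $V_i$ to $V_{i+1}$. The generator $T_i$ maps side $i$ to side $\sigma(i)$.\footnote{We allow $\sigma(i)=i$. To get an even number of sides one may cut such a side at its midpoint and add a dummy jump.} The geodesic extending side $i$ runs from $P_i$ to $Q_{i+1}$. It is the isometric circle of $T_i$, so $|T_i'|>1$ on $(P_i,Q_{i+1})$ and $|T_i'|<1$ outside $[P_i,Q_{i+1}]$.

Let $\Ac$ be the set of all \emph{partitions} $\A=(A_1,\dots,A_N)$ such that, for each $i$,
\[
A_i\in[P_i,Q_i]\quad\text{and}\quad A_i\text{ strictly precedes }A_{i+1}\text{ in }[P_i,Q_{i+1}].
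\]
In angular coordinates these are linear inequalities, and the points $V_i/|V_i|$ satisfy them strictly. Hence $\Ac$ is convex with nonempty interior, and by continuity the arcs $I_i=[A_i,A_{i+1})$ always partition $\Sb$. We study the maps
\[
f_\A(y)=T_iy,\qquad F_\A(x,y)=(T_ix,T_iy)\qquad(y\in I_i).
\]
Let $f_{\A,-}$ be defined in the same way from the arcs $(A_i,A_{i+1}]$. As in \cite{KU}, the point $A_i$ has the \emph{cycle property} if $f_\A^m(A_i)=f_{\A,-}^k(A_i)$ for some $m,k\ge1$. Short cycles are the case $m=k=2$. We call a point of $\Sb$ \emph{hyperbolic} if it is fixed by a hyperbolic element of $\G$. All other points of $\Sb$ have trivial stabilizer.

Our domains have the form
\begin{equation}\label{form}
\Omega=\{(e^{is},e^{it}): u(t)\le s<v(t)\},
\end{equation}
where $u,v:\R\to\R$ are non-decreasing and right-continuous, commute with $t\mapsto t+2\pi$, and satisfy $t<u(t)\le v(t)<t+2\pi$. We write $\widehat\Omega$ for the set defined by $u(t)\le s\le v(t)$. \emph{Finite rectangular structure} means that $u$ and $v$ are step functions with finitely many steps per period.

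\begin{thm}[Cycle Property]\label{t:cycle}
For every $\A\in\Ac$ there is a set $\Omega_\A$ of the form \eqref{form}, bounded away from $\Delta$, which $F_\A$ maps bijectively onto itself and which satisfies
\begin{equation}\label{attract}
\operatorname{dist}\big(F_\A^n(x,y),\widehat\Omega_\A\big)\le \frac{C\lambda^{-n}}{|x-y|}
\end{equation}
for all $x\ne y$ and $n\ge 0$. Here $C$ and $\lambda>1$ depend only on $\F$. The set $\Omega_\A$ has finite rectangular structure if and only if each $A_i$ has the cycle property or is hyperbolic.
\end{thm}

\begin{thm}[Main Result]\label{t:main}
Let $\F$ be any Dirichlet polygon of any cocompact Fuchsian group $\G$. There is a relatively closed set $\Ec\subset\Ac$ of Hausdorff dimension at most $N-1$ such that, for every $\A\in\Ac\setminus\Ec$,
\begin{enumerate}
\item $\Omega_\A$ has finite rectangular structure, and $F_\A$ is bijective on it;
\item every $(x,y)\notin\Delta$ with $y$ outside finitely many $\G$-orbits of hyperbolic points enters $\Omega_\A$ after finitely many iterations of $F_\A$.
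\end{enumerate}
\end{thm}

In the setting of \cite{KU} no partition has to be excluded.

\begin{thm}\label{t:AF}
Let $\F$ be an Adler--Flatto polygon of genus $g\ge2$, regular or not. For every choice of $A_i\in[P_i,Q_i]$ there is a set $\Omega_\A$ with properties \textup{(1)} and \textup{(2)} of Theorem~\ref{t:main}. It is a union of fewer than $2N^2$ rectangles, and its closure attracts all orbits, uniformly on compact subsets of $\Sb\times\Sb\setminus\Delta$.
\end{thm}

Theorem~\ref{t:AF} proves \cite[Conjecture 2]{AKU}. Theorem~\ref{t:main} proves the Reduction Theory Conjecture for all cocompact groups, in the almost-everywhere form in which it is understood in \cite{KU,AKUc}. The next theorem shows that the bound $N-1$ is attained, and that the conjecture is false if ``every point'' is taken literally.

\begin{thm}\label{t:sharp}
\textup{(i)} There is a surface group with a $12$-sided Dirichlet polygon, and an $11$-dimensional set of partitions in the interior of $\Ac$, for which the following holds. No finite union of rectangles bounded away from $\Delta$ is both an essential bijectivity domain of $F_\A$ and entered by almost every orbit.

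\textup{(ii)} Let $\G$ be any Fuchsian group, and let $\tau:\Sb\to\G$ be locally constant outside a finite set $J$ of points with trivial stabilizers. Let $\Omega$ be a finite union of nondegenerate closed rectangles with interiors disjoint from $\Delta$, on which $F$ is essentially bijective. Then some orbit in $\Sb\times\Sb\setminus\Delta$ never enters $\Omega$.
\end{thm}

Here ``essentially'' means up to Lebesgue null sets. The sets $J$ allowed in (ii) are dense in $\Sb^N$.

\begin{rem}
The proof of \eqref{attract} gives $\Omega_\A\subset\bigcap_nF_\A^n(K)\subset\widehat\Omega_\A$ for every compact $K\supset\Omega_\A$ disjoint from $\Delta$. This is how the intersection formula for the attractor in \cite{KU} should be read: $F_\A$ maps $\Sb\times\Sb\setminus\Delta$ onto itself whenever $f_\A$ is onto.
\end{rem}

The idea of the proofs is to fix $y$ and view the algorithm as a forest on the set of tiles, directed towards $y$. The edges of the tessellation that it does not cross form a dual forest, directed away from $y$. The ends of the dual forest give the vertical boundary of $\Omega_\A$, and its dynamics is a piecewise contraction. The passage to a dual forest is familiar from Temperley's correspondence \cite{KPW}, and the monotonicity in Proposition~\ref{p:rates} is akin to Edelsbrunner's acyclicity theorem \cite{Ed}. Proposition~\ref{p:generic} is modeled on the generic finiteness of piecewise contractions of the interval \cite{Br,NPR}. No results from these four papers are needed.

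\subsection*{Organization of the paper}
Section~\ref{s:paths} introduces the two forests, and Section~\ref{s:generic} shows that typically there are only finitely many dual paths from each vertex. We construct $\Omega_\A$ in Section~\ref{s:omega}. Theorems~\ref{t:main}, \ref{t:cycle}, \ref{t:AF} and \ref{t:sharp} are proved in Sections~\ref{s:reduction}, \ref{s:cycle}, \ref{s:AF} and \ref{s:sharp}, respectively. In Section~\ref{s:measures} we find the invariant measure and the entropy for all partitions of an Adler--Flatto polygon.

\section{Tile paths and vertex paths}\label{s:paths}

The \emph{tiles} are the polygons $\g\F$, $\g\in\G$, with \emph{centers} $\g0$. Their sides and vertices are the edges and vertices of the tessellation. Fix $\A\in\Ac$. The \emph{mark} of the tile $D=\g\F$ at its vertex $V=\g V_j$ is the point $A(D,V)=\g A_j$.

Let $e$ be an edge, oriented from $V$ to $V'$, with the tile $D$ on its left and $D'$ on its right. Let the geodesic extending $e$ run from $e^-$ to $e^+$. By the definition of $\Ac$, going once around $\Sb$ we have
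\[
e^-\le A(D,V)<A(D,V')\le e^+\le A(D',V')<A(D',V)\le e^-.
\]
So for each $y\in\Sb$ exactly one of four cases occurs, and we name them as follows:
\begin{center}
\begin{tabular}{ll}
$y\in[A(D,V),A(D,V'))$: & $e$ is the \emph{exit side} of $D$;\\
$y\in[A(D,V'),A(D',V'))$: & $e$ is an \emph{arrow} from $V'$ to $V$;\\
$y\in[A(D',V'),A(D',V))$: & $e$ is the exit side of $D'$;\\
$y\in[A(D',V),A(D,V))$: & $e$ is an arrow from $V$ to $V'$.
\end{tabular}
\end{center}
The second and fourth arcs may be empty. All these notions are $\G$-equivariant.

Each tile has exactly one exit side, and the tile across that side is its \emph{successor}. A sequence of successors is a \emph{tile path}. If $\g_n\F$, $n\ge0$, is the tile path starting at $\F$, then
\begin{equation}\label{orbit}
F_\A^n(x,y)=(\g_n^{-1}x,\g_n^{-1}y).
\end{equation}
We draw a tile path as the broken geodesic through the centers of its tiles and the midpoints of their exit sides. Such a curve meets no vertex and no arrow. Two such curves meet only if the paths share a tile.

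By the \emph{$y$-picture} we mean the upper half-plane, identified with $\D$ through $z\mapsto i(y+z)/(y-z)$. In it $y=\infty$, the center of $\F$ is $i$, and the counterclockwise order on $\Sb\setminus\{y\}$ is the usual order on $\R$. The map back to $\overline\D$ is $2$-Lipschitz. The \emph{height} of $z\in\D$ is its imaginary part in the $y$-picture,
\[
H_y(z)=\frac{1-|z|^2}{|z-y|^2},
\]
and the height of a tile is the height of its center. Ratios of heights are $\G$-invariant, and the points of a tile have uniformly comparable heights. As a map from the $\g^{-1}y$-picture to the $y$-picture, $\g$ is affine with ratio $H_y(\g\F)=|(\g^{-1})'(y)|$.

We call $y$ \emph{regular} if it is not in the $\G$-orbit of any $P_i$ or $Q_i$, that is, if no edge is vertical in the $y$-picture. In that case we let $D(V)$ be the tile containing the points immediately below the vertex $V$.

\begin{lem}\label{l:arrow}
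For every $y$, exactly one arrow leaves each vertex $V$. If $y$ is regular, this arrow is a side of $D(V)$, and $D(V)$ is strictly lower than all other tiles containing $V$.
\end{lem}

\begin{proof}
Move $V$ to the origin by an isometry. Let the edges at $V$ have directions $\theta_1<\dots<\theta_k<\theta_{k+1}=\theta_1+2\pi$, and let $D_m$ be the tile between $\theta_m$ and $\theta_{m+1}$. The conditions $A_j\in[P_j,Q_j]$ say that the mark of $D_m$ at $V$ has argument $a_m\in[\theta_m+\pi,\theta_{m+1}+\pi]$. The $m$-th edge is an arrow leaving $V$ if and only if
\begin{equation}\label{rotor}
\arg y\in[a_{m-1},a_m),
\end{equation}
and these arcs partition the circle.

If $y$ is regular and $D(V)=D_m$, then $\arg y\in(\theta_m+\pi,\theta_{m+1}+\pi)\subset[a_{m-1},a_{m+1})$. So the arrow is a side of $D_m$. The centers of $D_1,\dots,D_k$ are equidistant from $V$, and the edges lie on their bisectors. Hence the center of $D_m$ is strictly the closest in direction to $-y$, and it has the smallest height.
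\end{proof}

Following the arrows from a vertex gives its \emph{vertex path}. Using arcs $(\cdot,\cdot]$ instead of $[\cdot,\cdot)$, we obtain tile paths and vertex paths \emph{for $y^-$}. A finite piece of a path for $y$ is a path for all $y'$ in some arc $[y,y_1)$. A finite piece of a path for $y^-$ is a path for all $y'$ in some arc $(y_0,y)$.

From now on $C$ and $\lambda>1$ denote constants that depend only on $\F$ and may change from line to line.

\begin{lem}\label{l:chain}
Let $D_0,\dots,D_n$ be tiles of strictly increasing height, each of which meets the next. Then $H_y(D_n)\ge C^{-1}\lambda^nH_y(D_0)$.
\end{lem}

\begin{proof}
Let $Z$ be the finite set of endpoints of the bisectors between $0$ and the centers of the other tiles that meet $\F$. If $\g\F$ meets another tile of the same height, then $\g^{-1}y\in Z$. If $\g\F$ and $\g'\F$ have the same height and $\g^{-1}y=\g'^{-1}y$, then $\g'\g^{-1}$ preserves the horocycles at $y$. Since $\G$ has no parabolic elements, this forces $\g=\g'$.

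Therefore a chain of $|Z|+1$ distinct tiles, each meeting the next, never has constant height. There are finitely many such chains modulo $\G$, and $\Sb$ is compact. So the ratio of the largest to the smallest height in such a chain is bounded below by a constant greater than $1$. The lemma follows.
\end{proof}

\begin{prop}\label{p:rates}
For all $\A\in\Ac$ and $y\in\Sb$, every tile path $(D_n)$ and every vertex path $(v_n)$, for $y$ or for $y^-$, satisfy $H_y(D_{n+1})\ge H_y(D_n)$ and
\[
H_y(D_n)\ge C^{-1}\lambda^nH_y(D_0),\qquad H_y(v_n)\le C\lambda^{-n}H_y(v_0).
\]
In particular, no path visits a tile or a vertex twice.
\end{prop}

\begin{proof}
By one-sided approximation we may assume that $y$ is regular. Since $|T_i'|>1$ on $(P_i,Q_{i+1})$, heights increase strictly along a tile path, and Lemma~\ref{l:chain} applies.

By Lemma~\ref{l:arrow}, $v_{n+1}$ is a vertex of $D(v_n)$. So $D(v_{n+1})$ either equals $D(v_n)$, or meets it and is strictly lower. While $D(v_n)$ remains equal to one tile $D$, the path runs along $\partial D$. It does not reverse, since an edge carries at most one arrow. Also, the leftmost vertex $V$ of $D$ has $D(V)\ne D$. Thus $D(v_n)$ changes at least once in every $N$ steps. Now apply Lemma~\ref{l:chain} to the distinct tiles $D(v_n)$, in reverse order.
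\end{proof}

In the $y$-picture we have $|v_{n+1}-v_n|\le C\im v_n$. Hence the vertex path from $V$ converges to a point $\xi(V)=\xi(V,y)\in\R$, and
\begin{equation}\label{cone}
|v_n-V|\le C\im V,\qquad |\xi(V)-v_n|\le C\lambda^{-n}\im V\qquad(n\ge0).
\end{equation}
We also regard $\xi(V,y)$ as a point of $\Sb$. By \eqref{cone} it is right-continuous in $y$, and its left limit $\xi(V,y^-)$ is the end of the path for $y^-$. If $y$ is not a mark for $\A$, then $\xi(V,y)$ is also continuous at $\A$ as a function of the partition.

\section{Generic partitions}\label{s:generic}

Let $E_\A$ be the set of $y\in\Sb$ for which, for some $j$, the vertex paths from $V_j$ for $y$ and for $y^-$ differ. By \eqref{rotor}, the two paths can separate only at a vertex where $y$ is a mark. Thus if $y\in E_\A$, there are $j$, $l$ and $\g\in\G$ such that
\begin{equation}\label{split}
y=\g A_l,\text{ and a vertex path common to $y$ and $y^-$ leads from }V_j\text{ to }\g V_l.
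\end{equation}

\begin{lem}\label{l:step}
If $E_\A$ is finite, then the vertex paths from $V_1,\dots,V_N$ are constant on each arc $[y_0,y_1)$ between consecutive points of $E_\A$.
\end{lem}

\begin{proof}
For each $n$, the first $n$ steps of such a path form a right-continuous step function of $y$, all of whose jumps lie in $E_\A$.
\end{proof}

\begin{prop}\label{p:generic}
The set $E_\A$ is finite for all $\A$ outside a relatively closed set $\Ec\subset\Ac$ with $\dim_H\Ec\le N-1$.
\end{prop}

\begin{proof}
Call $\A$ \emph{stable} if there is an $n$ with the following property: for every partition $\bar B$ near $\A$ and every $l$, no vertex path of length $n$ for the partition $\bar B$ and the point $y=B_l$ ends at $V_l$. The set $\Ec$ of partitions that are not stable is relatively closed. If $\A$ is stable, the path in \eqref{split} has length less than $n$. This leaves finitely many $\g$, so $E_\A$ is finite.

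The partitions with a hyperbolic coordinate lie in countably many hyperplanes. Let $\A$ be any other partition, fix $k\ge1$, and let $d$ be the largest number of edges at a vertex. A point $y_0\in\Sb$ is a mark for $\A$ at no more than $N$ vertices, since each equation $\g A_j=y_0$ has at most one solution. At any other vertex, the arrow is constant in a neighborhood of $(\A,y_0)$. By compactness of $\Sb$, there are an open neighborhood $U$ of $\A$ in $\Ac$ and an $\eta>0$ with the following property:
\begin{itemize}
\item[$(*)$] as the partition ranges over $U$ and $y$ ranges over an arc of length $\eta$, at most $d^N$ vertex paths of length $k$ start at a given vertex of $\F$.
\end{itemize}

Let $p_n$ be the number of $\G$-orbits of vertex paths of length $n$ that occur for some partition in $U$ and some $y$. If such a path for $y$ starts at $v_0$ and ends at a vertex of $\F$, then Proposition~\ref{p:rates} gives, in the disk,
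\[
|y-v_0|\le 2/H_y(v_0)\le C\lambda^{-n}.
\]
So the path confines $y$ to an arc of length $C\lambda^{-n}$. For large $n$ this is less than $\eta$, and $(*)$ yields $p_{n+k}\le d^Np_n$. Hence $p_n=O(d^{Nn/k})$.

Let $K_n$ be the closure of the set of $y$ for which, with some partition in $U$, a vertex path of length $n$ ends at a vertex of $\F$. These sets decrease, and $K_n$ is covered by $Cp_n$ arcs of length $C\lambda^{-n}$. Therefore $K=\bigcap_n K_n$ has Hausdorff dimension at most $N\log d/(k\log\lambda)$. If a partition in $U$ has no coordinate in $K$, then it has no coordinate in some $K_n$, and so it is stable. Thus
\[
\dim_H(\Ec\cap U)\le N-1+\frac{N\log d}{k\log\lambda}.
\]
For each $k$, countably many such sets $U$ cover all partitions without a hyperbolic coordinate. Letting $k\to\infty$ completes the proof.
\end{proof}

\section{Construction of $\Omega_\A$}\label{s:omega}

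Fix $y$ and work in the $y$-picture. If the exit side of $D=\g\F$ is the image of side $i$, put $l(D)=\g V_{i+1}$ and $r(D)=\g V_i$. The \emph{shadow} of $D$ is the possibly empty interval
\[
W(D)=W_y(D)=\big[\xi(l(D)),\,\xi(r(D))\big).
\]

\begin{lem}\label{l:shadow}
Every vertex $V$ of $D$ satisfies $\xi(l(D))\le\xi(V)\le\xi(r(D))$. The shadow of $D$ is the disjoint union of the shadows of the tiles whose successor is $D$.
\end{lem}

\begin{proof}
We first show that $\xi(l(D))\le\xi(r(D))$. Suppose these points are different. Then the vertex paths from $l(D)$ and $r(D)$ are disjoint. Three simple curves leave the midpoint of the exit side: the tile path, the half-side to $l(D)$ followed by its vertex path, and the half-side to $r(D)$ followed by its vertex path. They leave in this counterclockwise order and are otherwise disjoint. So their ends $\infty$, $\xi(l(D))$, $\xi(r(D))$ are in counterclockwise order as well, as claimed.

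Now list the vertices of $D$ counterclockwise as $w_1=l(D),\dots,w_N=r(D)$, and let $k<N$. If the side $w_kw_{k+1}$ is an arrow, then $\xi(w_k)=\xi(w_{k+1})$. Otherwise it is the exit side of a tile $D'$ with successor $D$, and $l(D')=w_k$, $r(D')=w_{k+1}$. Hence the sequence $\xi(w_k)$ is non-decreasing, and it cuts $W(D)$ into the shadows $W(D')$.
\end{proof}

We define
\[
\Omega_\A=\{(x,y): x\in W_y(\F)\}.
\]
By equivariance,
\begin{equation}\label{member}
(\g^{-1}x,\g^{-1}y)\in\Omega_\A\iff x\in W_y(\g\F).
\end{equation}
For $y=e^{it}\in I_i$, let $u(t)$ and $v(t)$ be the arguments in $(t,t+2\pi)$ of $\xi(V_{i+1},y)$ and $\xi(V_i,y)$. These functions are right-continuous and describe $\Omega_\A$ as in \eqref{form}. By \eqref{cone}, the set $\widehat\Omega_\A$ is bounded away from $\Delta$, uniformly in $\A$.

\begin{prop}\label{p:omega}
The map $F_\A$ is a bijection of $\Omega_\A$, the estimate \eqref{attract} holds, and $u,v$ are non-decreasing. If $E_\A$ is finite, then $\Omega_\A$ has finite rectangular structure.
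\end{prop}

\begin{proof}
The preimages of $(x,y)$ under $F_\A$ are the points $(\g^{-1}x,\g^{-1}y)$ for which $\g\F$ has successor $\F$. By Lemma~\ref{l:shadow} and \eqref{member}, exactly one of them lies in $\Omega_\A$ if $(x,y)\in\Omega_\A$, and none does otherwise. This proves bijectivity.

Let $\g_n\F$ be the tile path from $\F$. By Lemma~\ref{l:shadow}, the closed intervals $[\xi(l(\g_n\F)),\xi(r(\g_n\F))]$ increase with $n$. In the $y$-picture the first of them is within $C/|x-y|$ of $x$, where $|x-y|$ is measured in the disk. The map $\g_n^{-1}$ divides distances by $H_y(\g_n\F)\ge C^{-1}\lambda^n$. This gives \eqref{attract}, even with the distance measured along the horizontal line through $F_\A^n(x,y)$.

If $E_\A$ is finite, then $u$ and $v$ are step functions by Lemma~\ref{l:step}. It remains to prove monotonicity. Assume first that $E_\A$ is finite and that the $A_j$ are non-hyperbolic and lie in distinct $\G$-orbits. A jump of $u$ or $v$ can occur only at a point $y=\g A_l$, and then $\g$ and $l$ are unique. The arrows for $y$ and $y^-$ differ only at $V=\g V_l$. By \eqref{rotor}, the arrow there leads to $\g V_{l+1}$ for $y^-$ and to $\g V_{l-1}$ for $y$. The path from $V$ for $y^-$ does not return to $V$, so
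\[
\xi(V,y^-)=\xi(\g V_{l+1},y)\le\xi(V,y),
\]
where the inequality is Lemma~\ref{l:shadow} for the tile $\g\F$. Consequently $\xi(V',y^-)\le\xi(V',y)$ for every vertex $V'$. This settles the jumps in the interior of each $I_i$. At $y=A_i$ the left limits of the two endpoints of the fiber are
\[
\xi(V_i,y^-)=\xi(V_{i+1},y)\quad\text{and}\quad \xi(V_{i-1},y^-)\le\xi(V_{i-1},y)=\xi(V_i,y).
\]
So $u$ and $v$ are non-decreasing.

By Proposition~\ref{p:generic}, such partitions are dense in $\Ac$. For an arbitrary $\A$, passing to the limit shows that $u$ and $v$ are non-decreasing outside the countable set of marks. Right-continuity extends this to all points.
\end{proof}

\section{Reduction theory}\label{s:reduction}

\begin{thm}\label{t:reduction}
Suppose that $\Omega_\A$ is a finite union of rectangles. Then there is a finite set $Y$ of hyperbolic points such that, for every $y\notin\G Y$, any two tile paths merge, and the shadows along any tile path exhaust $\Sb\setminus\{y\}$. In particular, the orbit of $(x,y)$ enters $\Omega_\A$ for every $x\neq y$.
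\end{thm}

\begin{proof}
The endpoints of the nonempty fibers of $\Omega_\A$ lie in a finite set $X$. Let $Y$ consist of the fixed points of the hyperbolic elements that fix a point of $X$. This set is finite, because stabilizers of points of $\Sb$ are cyclic. Fix $y\notin\G Y$ and work in the $y$-picture.

Some tile has a nonempty shadow. Otherwise $\xi$ would take the same value at the two ends of every edge, and would therefore be constant. This contradicts \eqref{cone}, since vertices accumulate at every point of $\R$. Let $D_n=\g_n\F$ be the tile path from such a tile, and write $W(D_n)=[a_n,b_n)$. These intervals increase with $n$.

The points $\g_n^{-1}b_n$ and $\g_n^{-1}b_{n+1}$ lie in the finite set $X\cup\bigcup_iT_i^{-1}X$. If they are different, their distance in the $\g_n^{-1}y$-picture is at least some $\delta>0$ independent of $n$. In that case $b_{n+1}-b_n\ge\delta H_y(D_n)$. So either $b_n\to+\infty$, or $b_n$ is eventually equal to a constant $b$. In the latter case $\g_n^{-1}b$ takes one value $x_0\in X$ along a sequence $n_1<n_2<\cdots$. The elements $\g_{n_1}^{-1}\g_{n_k}$ then fix $x_0$, and the images of $0$ under them converge to $\g_{n_1}^{-1}y$. Hence $\g_{n_1}^{-1}y\in Y$, which was excluded. Thus $b_n\to+\infty$, and in the same way $a_n\to-\infty$.

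Let $D'$ be any tile, with center $p+iq$. Take $R$ large, and choose $n$ with $p\pm R\in W(D_n)$. By Lemma~\ref{l:shadow} there are two infinite backward tile paths from $D_n$, whose shadows contain $p-R$ and $p+R$ respectively. By Proposition~\ref{p:rates} and \eqref{cone}, they converge to these points and lie in the cones $|z-(p\pm R)|\le C\im z$. Together they form a curve from $p-R$ to $p+R$.

This curve must meet the curve from $p$ to $\infty$ formed by the segment $[p,p+iq]$ and the tile path from $D'$. If $R>Cq$, the cones miss the segment. So the tile path from $D'$ shares a tile with one of the backward paths, and therefore passes through $D_n$. This proves the assertions about tile paths. The last assertion follows from \eqref{orbit} and \eqref{member}.
\end{proof}

Theorem~\ref{t:main} follows from Propositions~\ref{p:generic} and~\ref{p:omega} together with Theorem~\ref{t:reduction}.

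\section{The cycle property}\label{s:cycle}

The following result, with Proposition~\ref{p:omega}, proves Theorem~\ref{t:cycle}.

\begin{thm}\label{t:equiv}
For $\A\in\Ac$ the following are equivalent:
\begin{enumerate}
\item[(a)] each $A_l$ has the cycle property or is hyperbolic;
\item[(b)] $E_\A$ is finite;
\item[(c)] $\Omega_\A$ has finite rectangular structure;
\item[(d)] $\Omega_\A$ is a finite union of rectangles.
\end{enumerate}
\end{thm}

\begin{proof}
We already know that (b) implies (c), and (c) clearly implies (d).

Assume (d), and let $y=A_l$ be non-hyperbolic. At most $N$ tiles have $y$ as a mark, and every other tile has the same successor for $y$ and for $y^-$. So the tile path from $\F$ for $y^-$ is eventually a tile path for $y$. By Theorem~\ref{t:reduction} it merges with the tile path from $\F$ for $y$. This gives the cycle property, and (a) follows.

Now assume (a). For each $l$ we show that only finitely many points $y=\g A_l$ satisfy \eqref{split}.

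\smallskip
\noindent\textbf{Case I.} Suppose $A_l$ is hyperbolic. Then it is an endpoint of an axis $\ell$. In the $y$-picture, $\g\ell$ is a vertical line whose hyperbolic distance from $\g V_l$ does not depend on $\g$. By \eqref{cone}, the point $\g V_l$ lies in a fixed Euclidean-bounded set. So the real part of $\g\ell$ is bounded, and $\g\ell$ passes within bounded hyperbolic distance of the center of $\F$. Only finitely many translates of an axis do so.

\smallskip
\noindent\textbf{Case II.} Suppose $A_l$ is non-hyperbolic and has the cycle property. Its stabilizer is trivial, so the tile paths from $\F$ for $A_l$ and for $A_l^-$ have another tile in common. Up to their first meeting they form a Jordan curve $\Lambda$. This curve meets $\partial\F$ only at the midpoints of sides $l-1$ and $l$, where it crosses $\partial\F$. It therefore separates $V_l$ from all the remaining sides of $\F$.

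We claim that $V_l$ is inside $\Lambda$. In the $A_l$-picture, follow a vertical ray downwards from an interior point of $\F$, chosen so that the ray misses all vertices. It leaves $\F$ through a side $k$ with $A_l\notin[P_k,Q_{k+1}]$, so $k\ne l-1,l$. After that it passes through tiles of strictly decreasing height, because it crosses each bisector away from $\infty$. All tiles of $\Lambda$ are at least as high as $\F$. So this part of the ray misses $\Lambda$, and side $k$ is outside $\Lambda$. The claim follows.

A vertex path common to $A_l$ and $A_l^-$ cannot meet $\Lambda$. Applying $\g^{-1}$ to \eqref{split}, we see that $\g^{-1}V_j$ is inside $\Lambda$. This leaves finitely many $\g$, and (b) follows.
\end{proof}

\section{The Adler--Flatto case}\label{s:AF}

Let $\F$ be the regular right-angled $N$-gon centered at $0$, with $N=8g-4$, and for the moment allow any side pairing for which $\F$ is a fundamental polygon. Then $\F$ is a Dirichlet polygon, and the edges of the tessellation line up into complete geodesics, which we call \emph{walls}. The points $P_1,Q_1,P_2,Q_2,\dots$ are distinct and in counterclockwise order, so $\Ac=\prod_i[P_i,Q_i]$. Since $T_i$ preserves right angles (compare \cite[Proposition 2.2]{KU}),
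\begin{equation}\label{images}
T_i[P_{i-1},P_i]=[P_{\sigma(i)+1},Q_{\sigma(i)+1}],\qquad T_i[Q_{i+1},Q_{i+2}]=[P_{\sigma(i)},Q_{\sigma(i)}].
\end{equation}

Let $y$ be regular and let $V$ be a vertex. Write $D(V)=\g\F$ and $V=\g V_j$. We call $z=\g^{-1}y\in(P_j,Q_j)$ the \emph{state} of $V$. By \eqref{rotor}, the arrow from $V$ leads to $\g V_{j+1}$ if $z<A_j$, and to $\g V_{j-1}$ if $z\ge A_j$. By \eqref{images}, the state of the next vertex is
\begin{equation}\label{LR}
\begin{aligned}
L_jz&:=T_{j+1}z\in(P_{\alpha(j)},Q_{\alpha(j)}), &\alpha(j)&=\sigma(j+1)+1, &&\text{if }z<A_j,\\
R_jz&:=T_{j-2}z\in(P_{\beta(j)},Q_{\beta(j)}), &\beta(j)&=\sigma(j-2), &&\text{if }z\ge A_j.
\end{aligned}
\end{equation}
Both maps are increasing. They are contractions on $[P_j,Q_j]$, since this arc lies outside their isometric circles. Moreover $L_jP_j=P_{\alpha(j)}$ and $R_jQ_j=Q_{\beta(j)}$. Given $V$ and $D(V)$, the vertex path is determined by its \emph{itinerary} $w_1w_2\ldots$ in the letters $L$ and $R$, and different itineraries give different paths.

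\begin{lem}\label{l:zigzag}
For the pairing \eqref{sigma}, every itinerary alternates up to some position $k\le 2g-1$ and is constant from position $k$ on.
\end{lem}

\begin{proof}
For odd $j$ we have $\alpha(j)=2-j$ and $\beta(j)=4g+2-j$. For even $j$ we have $\alpha(j)=4g-j$ and $\beta(j)=4-j$. So $\alpha$ and $\beta$ are involutions that preserve residues mod $4$, and $\beta\alpha(j)=j+4g$.

The contraction $L_{\alpha(j)}L_j$ of $[P_j,Q_j]$ fixes $P_j$, so it preserves the condition $z<A_j$. Hence $LL$ is always followed by $L$. For the same reason, a letter $L$ at an index $j$ with $\alpha(j)=j$ is followed by $L$. The corresponding statements hold for $R$.

On each residue class mod $4$, consider the graph joining $j$ to $\alpha(j)$ and to $\beta(j)$. It is connected, because $\gcd(4g,8g-4)=4$. A connected graph defined by two involutions is either a cycle of even length or a path with a loop at each end. Ours has $2g-1$ vertices, so it is a path. If $w_1\ldots w_{2g}$ were alternating, then by the previous paragraph none of the first $2g-1$ steps would be a loop. They would all go in the same direction along a path with only $2g-2$ edges, which is impossible.
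\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:AF}]
Suppose first that $\F$ is regular. By Lemma~\ref{l:zigzag} there are at most $2(2g-1)=N/2$ itineraries. Since the maps \eqref{LR} are increasing, the regular points of $(P_j,Q_j)$ with a given itinerary are the regular points of an arc. The two walls through a vertex $V$ cut $\Sb$ into four arcs. Each of them therefore splits into at most $N/2$ half-open arcs on which the vertex path from $V$ is constant. This holds first for regular $y$, and then for all $y$ by right-continuity. Hence $E_\A$ is finite, and Proposition~\ref{p:omega} and Theorem~\ref{t:reduction} give (1) and (2).

The arc $I_i\subset[P_i,Q_{i+1})$ is covered by two of the four arcs of $V_i$, and by two of the four arcs of $V_{i+1}$. So each of $u$ and $v$ has fewer than $N$ jumps in the interior of $I_i$. This gives fewer than $2N^2$ rectangles in total.

Next we show that no fiber of $\Omega_\A$ is empty. Let $y\notin[P_k,Q_{k+1}]$ be regular. In the $y$-picture the wall $P_kQ_{k+1}$ is a semicircle, and $D(V)$ lies under it for every vertex $V$ on it. By Lemma~\ref{l:arrow}, the vertex path from $V_k$ never goes above this wall. Hence $\xi(V_k,y)\in[P_k,Q_{k+1}]$, and by right-continuity this holds for non-regular $y\notin[P_k,Q_{k+1}]$ too. For $y\in I_i$, the choices $k=i+3$ and $k=i+5$ give two different values of $\xi$. So $W_y(\F)\ne\emptyset$ by Lemma~\ref{l:shadow}. Thus $\widehat\Omega_\A$ lies in the closure of $\Omega_\A$, and \eqref{attract} gives the uniform attraction.

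For a general Adler--Flatto polygon, the Fenchel--Nielsen theorem provides an orientation-preserving homeomorphism $h$ of $\Sb$ with two properties (see \cite{KUe} and \cite[Section 1]{AKU}). It conjugates the generators of the regular polygon to those of $\F$, and it maps the points $P_i,Q_i$ of the regular polygon to those of $\F$. All assertions of the theorem are preserved by $h\times h$.
\end{proof}

\section{Exceptional partitions and exceptional points}\label{s:sharp}

\begin{proof}[Proof of Theorem~\ref{t:sharp}\textup{(i)}]
We embed the classical Sturmian dynamics of a contracted rotation in \eqref{LR}. For the modular group, exceptional parameters were found in \cite{KUab}.

Pair the sides of the regular right-angled $12$-gon by
\[
\sigma=(1\;4)(2\;5)(3\;9)(6\;8)(7\;11)(10\;12).
\]
The vertex cycles, which are the cycles of $i\mapsto\sigma(i)+1$, are $(1\;5\;3\;10)$, $(2\;6\;9\;4)$ and $(7\;12\;11\;8)$. Each has angle sum $2\pi$, so Poincar\'e's theorem gives a surface group of genus $2$. The indices in \eqref{LR} admit the two circuits
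\[
1\xrightarrow{L}6\xrightarrow{R}1,\qquad
1\xrightarrow{R}7\xrightarrow{R}2\xrightarrow{L}10\xrightarrow{L}8\xrightarrow{L}4\xrightarrow{R}5\xrightarrow{L}9\xrightarrow{L}1.
\]
Let $M_1$ and $M_2$ be the corresponding increasing contractions of $I=[P_1,Q_1]$. Both circuits use both letters, so $K=M_1I\cup M_2I$ is a compact subset of $(P_1,Q_1)$.

The maps $L_j$ and $R_j$ shrink $[P_j,Q_j]$ to less than half its length. This is \cite[Corollary 8.3]{KU}, which applies because a change of pairing only composes each $T_i$ with a rotation. The first circuit ends with $R$ and the second with $L$. Hence $M_2I$ lies strictly before $M_1I$.

Choose $A_4,A_6,A_7$ close to the initial points of their arcs, and $A_2,A_5,A_8,A_9,A_{10}$ close to the final points. Then every regular state $z\in K$ follows the first circuit if $z<A_1$, and the second circuit otherwise. The coordinates $A_2,\dots,A_{12}$ can range over an open set.

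Let $\varrho(s)=s+\theta \bmod 1$ be an irrational rotation of $[0,1)$, with $0<\theta<1$. Put $M(s)=M_1$ for $s<1-\theta$ and $M(s)=M_2$ otherwise, and define
\[
\zeta(s)=\lim_{n\to\infty}M(\varrho^{-1}s)\cdots M(\varrho^{-n}s)P_1\in K.
\]
Then $\zeta(\varrho s)=M(s)\zeta(s)$. Also $\zeta(s)\in M_2I$ for $s<\theta$, and $\zeta(s)\in M_1I$ for $s\ge\theta$. The backward orbits of two points $s<s'$ keep their order until they fall on different sides of $\theta$, and this eventually happens. Hence $\zeta$ is strictly increasing.

Set $A_1=\zeta(1-\theta)$. Whenever $\zeta(s)$ is regular, this state follows the circuits $M(s),M(\varrho s),\dots$, and different $s$ give different sequences. So uncountably many vertex paths start at $V_1$. By Lemma~\ref{l:step} and Theorem~\ref{t:equiv}, $\Omega_\A$ is not a finite union of rectangles.

Suppose that a finite union of rectangles $\Omega'$, bounded away from $\Delta$, is an essential bijectivity domain entered by almost every orbit. Almost every point of $\Omega'$ lies in $F_\A^n(\Omega')$ for all $n$. By the horizontal form of \eqref{attract}, it lies in $\widehat\Omega_\A$. Conversely, $F_\A$ preserves the M\"obius-invariant measure
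\[
d\nu=\frac{|dx|\,|dy|}{|x-y|^2}
\]
on $\Omega_\A$, where $\nu$ is finite. Almost every orbit enters $\Omega'$ and stays there, so $\Omega_\A\setminus\Omega'$ is null by Poincar\'e recurrence. Thus $\Omega'$ and $\Omega_\A$ agree up to a null set. Since $u$ and $v$ are right-continuous, $\Omega_\A$ is then a finite union of rectangles, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}\textup{(ii)}]
Suppose that every orbit enters $\Omega$. A \emph{germ} is a point of $\Sb$ together with a choice of side. The map $f$ acts on germs.

\smallskip
\noindent\textbf{Step 1.} \emph{If a germ at $p$ is periodic, with return map $\g\in\G$, then $\g$ is hyperbolic and $p$ is its repelling point.}

Suppose not. Then there are arbitrarily short open arcs $U$ with endpoint $p$ on which the return map equals $\g$ and which satisfy $\g U\subset U$. Indeed, if $\g$ is the identity we use the given side. If it is not, then $p\notin\G J$, so the return map is $\g$ on both sides of $p$, and one of the sides is attracting. For short $U$, no iterate of $U$ contains a coordinate of a corner of one of the rectangles. Then no iterate of $U\times U$ meets $\Omega$, a contradiction.

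\smallskip
\noindent\textbf{Step 2.} \emph{The set $\Omega$ is disjoint from $\Delta$.}

Otherwise, near $\Delta$ it consists of finitely many quadrants with corners $(p,p)$, in which $x$ and $y$ lie on opposite sides of $p$. By essential bijectivity, $F$ permutes these quadrants. For each cycle of the permutation, of length $q$ say, take a small square $U_0$ at the corner of one of its quadrants. Let $U$ be the union, over all cycles, of $U_0,FU_0,\dots,F^{q-1}U_0$. By Step 1, $FU\supset U$ and $\nu(FU\setminus U)>0$. But $F$ maps the set $\Omega\setminus U$, which has finite measure, essentially injectively into $\Omega\setminus FU$, which has smaller measure. This is impossible.

\smallskip
\noindent\textbf{Step 3.} \emph{The fiber $\Omega^y=\{x:(x,y)\in\Omega\}$ is constant near each $y\notin\G J$.}

For such $y$, the one-sided limits of the fibers satisfy $\Omega^y_\pm=\bigcup_{f(z)=y}\tau(z)\Omega^z_\pm$. Let $S$ be the finite set of $y\notin\G J$ with $\Omega^y_+\ne\Omega^y_-$. Each point of $S$ has a preimage in $S$, so $f$ permutes $S$. Suppose $y\in S$ has return map $\g$. The symmetric difference $Z$ of $\Omega^y_+$ and $\Omega^y_-$ has positive length, and $Z\subset\g^nZ$ for all $n\ge0$. By Steps 1 and 2, the sets $\g^nZ$ shrink to a point. Hence $S$ is empty.

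\smallskip
\noindent\textbf{Step 4.} \emph{There is a periodic orbit on the vertical boundary of $\Omega$.}

Let $B$ be the set of $(x,y)$ such that $y\notin\G J$ and $x$ is the final point of a component of $\Omega^y$. This set is nonempty and has finitely many first coordinates. Each of its points has a preimage in $B$. Choose a backward orbit $(\g_nx_0,\g_ny_0)$ in $B$. By Step 1, the elements $\g_n$ are distinct.

Suppose $x$ occurs infinitely often as the first coordinate. The corresponding second coordinates are the images of a single point under distinct elements of the stabilizer of $x$. By Step 2 they stay away from $x$. So this stabilizer is hyperbolic, and they converge to its other fixed point $x^*$. Thus the backward orbit accumulates on a finite set $\Pi$ of points $(x,x^*)$, with $x^*\notin\G J$. By Step 3 we have $\Pi\subset B$. Since $F$ is continuous at the points of $\Pi$, we also have $F\Pi\subset\Pi$.

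Take a periodic point $(x,x^*)\in\Pi$. By Step 1, $x$ is the attracting point of its return map. If $x'$ lies slightly after $x$, then every iterate of $(x',x^*)$ lies slightly after the end of a component of its fiber. This orbit never enters $\Omega$, a contradiction.
\end{proof}

\section{Invariant measures}\label{s:measures}

Let $\F$ be an Adler--Flatto polygon. Let $\Omega_{\rm geo}$ be the set of geodesics $(x,y)$ that meet $\F$, and put $F_{\rm geo}(x,y)=(T_ix,T_iy)$ when the geodesic leaves $\F$ through side $i$. Conjugacies with this map go back to Series \cite{Se} and to Adler and Flatto \cite{AF}. The next result was known for short cycles and for extremal partitions; see \cite{AK,Ab} and \cite[Theorem 2]{AKU}.

\begin{thm}
For every choice of $A_i\in[P_i,Q_i]$, the map $F_\A$ on $\Omega_\A$ is conjugate to $F_{\rm geo}$, outside a null set, by a map that acts piecewise by finitely many elements of $\G$. The map $f_\A$ preserves the ergodic probability measure
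\[
d\mu_\A=\frac{1}{2\operatorname{Perimeter}(\F)}\left(\cot\frac{u(t)-t}2-\cot\frac{v(t)-t}2\right)dt.
\]
This measure is equivalent to Lebesgue measure, and
\[
h_{\mu_\A}(f_\A)=\frac{\pi^2(4g-4)}{\operatorname{Perimeter}(\F)}.
\]
\end{thm}

\begin{proof}
Successors and shadows are carried over from the regular polygon by $h$, and the edges of the tessellation still form walls. Take a geodesic $(x,y)$ that misses all vertices and has $y$ regular and outside $\G Y$. By Lemma~\ref{l:shadow} and Theorem~\ref{t:reduction}, the tiles whose shadows contain $x$ form a single bi-infinite tile path. The tiles crossed by the geodesic form a second bi-infinite sequence.

Define the \emph{level} of a tile $D$ as the number of walls that separate $\F$ from both $D$ and $y$, minus the number that separate $D$ from both $\F$ and $y$. Each step of either sequence crosses one wall towards $y$, and so raises the level by one. Hence each sequence has exactly one tile at every level.

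For $(x,y)\in\Omega_{\rm geo}$, let $\g\F$ be the tile of level $0$ in the first sequence, and put $\Phi(x,y)=(\g^{-1}x,\g^{-1}y)\in\Omega_\A$. Differences of levels are $\G$-invariant. So exchanging the roles of the two sequences gives the inverse of $\Phi$, and $\Phi\circ F_{\rm geo}=F_\A\circ\Phi$.

Since $\Omega_\A$ is bounded away from $\Delta$, the tile $\g\F$ is within bounded distance of some tile $D$ crossed by the geodesic. The level of $D$ is then bounded, so $D$ is a bounded number of steps from $\F$. Hence only finitely many $\g$ occur.

It follows that $\nu(\Omega_\A)=\nu(\Omega_{\rm geo})$, which equals $\operatorname{Perimeter}(\F)$ by \cite[Section 3]{AKU}. Integrating the normalized measure over the fibers, all of which are nonempty, gives $\mu_\A$.

By the first paragraph, almost every $\G$-orbit meets $\Omega_\A$ in a single $F_\A$-orbit. The action of $\G$ on $(\Sb\times\Sb,\nu)$ is ergodic \cite{Ho}, so $F_\A$ and $f_\A$ are ergodic.

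Finally, the iterates of $F_\A$ shrink the fibers of $\Omega_\A$ uniformly, so a point of $\Omega_\A$ is determined by the second coordinates of its backward orbit. Thus $F_\A$ on $\Omega_\A$ is the measure-theoretic natural extension of $f_\A$. The entropy of $f_\A$ therefore equals that of $F_{\rm geo}$ and does not depend on $\A$. Its value for $A_i=P_i$ is given in \cite[Theorem 2]{AKU}.
\end{proof}

\end{document}
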